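\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{A short proof that the finite subset spaces of $S^1$\\ are homotopy spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\exp_k S^1$ be the space of non-empty subsets of the circle with at most $k$ points. Tuffley showed that $\exp_{2n-1}S^1$ and $\exp_{2n}S^1$ are both homotopy equivalent to $S^{2n-1}$. We prove this by cutting the circle open and running a short induction that rests only on the homotopy extension property. No boundary map, homology group or homotopy group appears in the proof. We also give short proofs of his three companion results, on (1) the inclusion of $\exp_{2n-1}S^1$ in $\exp_{2n}S^1$; (2) the complement of $\exp_{k-2}S^1$ in $\exp_kS^1$; and (3) the degree of an induced map.
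\end{abstract}

\section{Introduction}

\subsection{Spaces of finite subsets}

For a space $X$, the non-empty subsets of $X$ with at most $k$ elements form the \emph{finite subset space} $\exp_kX$ of Borsuk and Ulam~\cite{BU}. It carries the quotient topology from $X^k$. When $X$ is compact metric this is also the topology of the Hausdorff metric. Taking images of subsets turns a map $f$ into a map $\exp_kf$, and a homotopy into a homotopy.

\subsection{Earlier work and the present proof}

The space $\exp_2S^1$ is a M\"obius strip, and Bott~\cite{Bott} identified $\exp_3S^1$ as the $3$--sphere. Our subject is the main theorem of~\cite{T1}, which gives the homotopy type for every $k$.

\begin{theorem}[Tuffley]\label{sphere}
The space $\exp_kS^1$ is homotopy equivalent to $S^k$ if $k$ is odd, and to $S^{k-1}$ if $k$ is even.
\end{theorem}

Tuffley finds a cell structure, computes its boundary maps, homology and fundamental group, and finishes with the theorems of Hurewicz and Whitehead. He reports that Handel found essentially the same proof independently. Another cellular treatment appears in~\cite[section 10]{GSS}. Part of the computation can be traded for Handel's vanishing theorem on homotopy groups~\cite{Handel}, as noted in~\cite[section 2.1]{T2}.

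A second route passes through the subsets of $[0,1]$ that contain both endpoints and have at most $k$ elements. Schori~\cite{Schori} showed that $\exp_k[0,1]$ is a double cone on this space. For even $k$ it is a higher dimensional dunce cap, which Andersen, Marjanovi\'c and Schori~\cite{AMS} proved to be contractible. Chinen and Koyama~\cite{CK} deduce the homotopy type of $\exp_kS^1$ from their result. On this route the work lies in the contractibility. It was first obtained from the homotopy addition theorem (see the account in~\cite{Kozlov}), and later from classifying spaces of monoids~\cite{Rab} and from Whitehead's theorem~\cite{Kozlov}.

We too cut the circle open, and that idea belongs to the authors just named. What is new, as far as we know, is the induction in Lemma~\ref{step}. If one dunce cap is contractible then the cone on it deformation retracts to its base. This single retraction shows that the next dunce cap is contractible, and it also reduces $\exp_kS^1$ to the subsets containing a basepoint. No algebraic invariant is needed, and there are no signs to track: parity enters only because the induction advances in steps of two. The whole proof of Theorem~\ref{sphere} is contained in sections~\ref{tools} and~\ref{main}.

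Three further results for general $k$ accompany Theorem~\ref{sphere} in~\cite{T1}. We prove these as well, using standard facts about manifolds and cohomology. The finer results of~\cite{T1} on the $3$--manifold $\exp_3S^1$ are not treated here.

\begin{theorem}[Tuffley]\label{two}
For a suitable choice of generators, the inclusion $\exp_{2n-1}S^1\hookrightarrow\exp_{2n}S^1$ is multiplication by two on $H_{2n-1}$.
\end{theorem}

\begin{theorem}[Tuffley]\label{knot}
For $k\geq2$ the space $\exp_kS^1\setminus\exp_{k-2}S^1$ is homotopy equivalent to the complement in $S^3$ of a $(k-1,k)$--torus knot.
\end{theorem}

\begin{theorem}[Tuffley]\label{degree}
If $f\colon S^1\to S^1$ has degree $d$ then $\exp_kf$ has degree $d^{\lfloor(k+1)/2\rfloor}$.
\end{theorem}

\subsection{Notation and standard facts}\label{tools}

Put $I=[0,1]$ and $S^1=\R/\Z$. We write $p$ both for the projection $I\to S^1$ and for the map it induces on subsets. On the circle let
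\[
X_k=\exp_kS^1,\qquad Y_k=\{\Lambda\in X_k\mid 0\in\Lambda\},
\]
with $X_0=Y_0=\emptyset$. On the interval let $E_k=\exp_kI$, and let $L_k$, $R_k$ and $B_k=L_k\cap R_k$ consist of those members of $E_k$ that contain the left endpoint, the right endpoint, and both endpoints respectively.

Sort the subsets of $I$ by which endpoints they contain and by the number $m$ of their other points. Each class is an open $m$--cell with coordinates $0<x_1<\cdots<x_m<1$. This parametrisation extends to the closed simplex, and sends its boundary into classes with smaller $m$. The same applies to $S^1$, with $0$ in place of the endpoints. So all the spaces above are finite CW complexes, and the inclusions among them are inclusions of subcomplexes. For $X_k$ these are the cells of~\cite{T1}, but we shall not compute their boundaries.

Call a map $g\colon(Z,A)\to(Z',A')$ of finite CW pairs a \emph{relative homeomorphism} if it carries $Z\setminus A$ bijectively onto $Z'\setminus A'$. By compactness, $Z'$ is then the result of attaching $Z$ to $A'$ along $g|_A$. Deformation retractions always fix their target pointwise, so a deformation retraction of $Z$ onto $A$ descends to one of $Z'$ onto $A'$. We use two textbook consequences of the homotopy extension property.

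\begin{itemize}
\item[(F1)] A contractible CW complex deformation retracts onto any contractible subcomplex \cite[Corollary 0.20]{Hatcher}.
\item[(F2)] If a relative homeomorphism $(Z,A)\to(Z',A')$ restricts to a homotopy equivalence $A\to A'$, then it is a homotopy equivalence $Z\to Z'$ (\cite[7.5.7]{Brown}; also \cite[Chapter 0, Exercise 27]{Hatcher}). In particular $Z\simeq Z/A$ when $A$ is contractible.
\end{itemize}

\section{The finite subset spaces of the circle are homotopy spheres}

\subsection{The M\"obius strip and the dunce cap}

The first step of the induction can be visualised, and we describe it as a guide. The space $E_2$ is a triangle with $L_2$ and $R_2$ as two of its sides. The map $p$ glues these sides together to make the M\"obius strip $X_2$. Pushing the triangle onto the two sides therefore retracts the strip onto the circle $Y_2$.

The space $L_3$ is a cone with rim $B_3$, and $L_2$ is a seam running from the rim to the apex. The map $p$ glues the seam to the rim to make the dunce cap $Y_3$. The union of rim and seam deformation retracts to the rim, which maps homeomorphically to $Y_2$. By (F2) the gluing leaves the homotopy type of the cone unchanged.

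In both pictures what matters is that $L_2$ deformation retracts onto $B_2$.

\subsection{The general case}\label{main}

\begin{lemma}\label{step}
Let $k\geq2$ and suppose that $Y_{k-1}$ is contractible. Then
\begin{itemize}
\item[\rm(a)] $X_k$ deformation retracts onto $Y_k$, and
\item[\rm(b)] $Y_{k+1}$ is contractible.
\end{itemize}
\end{lemma}

\begin{proof}
For every $j\geq1$ the spaces $E_j$, $L_j$ and $R_j$ are contractible, by shrinking $I$ linearly to the appropriate endpoint. Also $p\colon B_{j+1}\to Y_j$ is a continuous bijection, hence a homeomorphism. Thus $B_k$ is contractible, and by (F1) $L_k$ deformation retracts onto $B_k$. Since $L_k$ meets each of $R_k$ and $B_{k+1}$ exactly in $B_k$, extending by the identity gives deformation retractions
\[
L_k\cup R_k\longrightarrow R_k
\qquad\text{and}\qquad
L_k\cup B_{k+1}\longrightarrow B_{k+1}.
\]

(a) The first shows that $L_k\cup R_k$ is contractible, so $E_k$ deformation retracts onto it by (F1). The map
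\[
p\colon(E_k,\,L_k\cup R_k)\to(X_k,\,Y_k)
\]
is a relative homeomorphism, as on each side the complement consists of the non-empty sets of at most $k$ points in $(0,1)$. So the retraction descends to a deformation retraction of $X_k$ onto $Y_k$.

(b) The second shows that $p\colon L_k\cup B_{k+1}\to Y_k$ is a homotopy equivalence, since its restriction to $B_{k+1}$ is a homeomorphism. The map
\[
p\colon(L_{k+1},\,L_k\cup B_{k+1})\to(Y_{k+1},\,Y_k)
\]
is a relative homeomorphism, as on each side the complement consists of the sets made up of $0$ and exactly $k$ points of $(0,1)$. By (F2) we have $Y_{k+1}\simeq L_{k+1}$, which is contractible.
\end{proof}

\begin{corollary}[Theorem~\ref{sphere}]\label{cor}
For each $n\geq1$ the space $Y_{2n-1}$ is contractible, $Y_{2n}\simeq S^{2n-1}$, and the maps
\[
X_{2n-1}\xrightarrow{\ u\ }Y_{2n}\hookrightarrow X_{2n},
\qquad u(\Lambda)=\Lambda\cup\{0\},
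\]
are homotopy equivalences.
\end{corollary}

\begin{proof}
As $Y_1$ is a point, Lemma~\ref{step} shows inductively that each $Y_{2n-1}$ is contractible and that each $X_{2n}$ deformation retracts onto $Y_{2n}$. The complement of $Y_{2n-1}$ in $Y_{2n}$ is a single open $(2n-1)$--cell, so
\[
Y_{2n}\simeq Y_{2n}/Y_{2n-1}\cong S^{2n-1}.
\]
Next, $X_{2n-2}$ meets $Y_{2n-1}$ in its deformation retract $Y_{2n-2}$ (or is empty, if $n=1$), so $X_{2n-2}\cup Y_{2n-1}$ is contractible. Its complement in $X_{2n-1}$ consists of the sets of exactly $2n-1$ points in $(0,1)$. Hence
\[
u\colon(X_{2n-1},\,X_{2n-2}\cup Y_{2n-1})\to(Y_{2n},\,Y_{2n-1})
\]
is a relative homeomorphism in which both subcomplexes are contractible, and (F2) applies.
\end{proof}

\subsection{The inclusion of $\exp_{2n-1}S^1$ in $\exp_{2n}S^1$}

The companion theorems all come from the top stratum $C_k=X_k\setminus X_{k-1}$. We study it with the rotation map
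\[
\rho\colon(S^1\times Y_k,\,S^1\times Y_{k-1})\to(X_k,\,X_{k-1}),
\qquad\rho(t,\Lambda)=t+\Lambda .
\]
This amounts to marking a point of each subset. Marked points and the orientability of the top stratum are used in a similar way by Mostovoy~\cite{Mostovoy} for higher dimensional spheres. Cohomology has integer coefficients throughout.

\begin{lemma}\label{top}
If $k$ is even then $H^k(X_k,X_{k-1})\cong\Z/2$. If $k$ is odd then $H^k(X_k,X_{k-1})\cong\Z$, and $\rho^*$ is injective on this group.
\end{lemma}

\begin{proof}
List the points of $t+\Lambda$ anticlockwise from $t$. This identifies the connected space $S^1\times(Y_k\setminus Y_{k-1})$ with the open set of cyclically ordered $k$--tuples of distinct points in $(S^1)^k$. On it $\rho$ is the $k$--sheeted covering of $C_k$ whose deck group is generated by the cyclic shift of coordinates. The shift has determinant $(-1)^{k-1}$, so $C_k$ is a connected $k$--manifold, orientable exactly when $k$ is odd.

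Now $H^k(X_k,X_{k-1})$ is the compactly supported group $H^k_c(C_k)$. For a connected $k$--manifold this group is $\Z$ in the orientable case and $\Z/2$ otherwise. A $k$--sheeted covering of connected orientable $k$--manifolds induces multiplication by $\pm k$ on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
For $k=2n$ we have the exact sequence
\[
H^{k-1}(X_k)\to H^{k-1}(X_{k-1})\to H^k(X_k,X_{k-1})\to H^k(X_k).
\]
By Theorem~\ref{sphere} and Lemma~\ref{top} it reads $\Z\to\Z\to\Z/2\to0$. So the inclusion, a map between homotopy $(2n-1)$--spheres, has degree $\pm2$.
\end{proof}

\section{The top two strata form a homotopy torus knot complement}

\subsection{A model for the symmetric product}

Tuffley computes the fundamental group of $X_k\setminus X_{k-2}$ from a decomposition into homotopy circles, and then builds a separate deformation retraction to find the homotopy type. We read the homotopy type directly from such a decomposition. To set it up we use Morton's description~\cite{Morton} of the space $\Sym^kS^1=(S^1)^k/S_k$ of $k$--element multisets.

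Let $M_k\subseteq\Sym^kS^1$ consist of the multisets with at least $k-1$ distinct points, so that $C_k\subseteq M_k$. Let $s\colon M_k\to S^1$ add up the points, counted with multiplicity.

\begin{lemma}\label{morton}
Both $s$ and its restriction to $C_k$ are homotopy equivalences. For $k\geq2$ the space $M_k$ is a manifold with boundary $\partial M_k=M_k\setminus C_k$, and for any $\Lambda\in\partial M_k$ the orbit map $\gamma\colon S^1\to\partial M_k$, $t\mapsto t+\Lambda$, is a homotopy equivalence.
\end{lemma}

\begin{proof}
Lifting a multiset to $\R$ and choosing $k$ consecutive terms identifies $\Sym^kS^1$ with $P/\langle T\rangle$, where
\[
P=\{x\in\R^k\mid x_1\leq\cdots\leq x_k\leq x_1+1\},\qquad
T(x)=(x_2,\ldots,x_k,x_1+1).
\]
Since $T$ raises the coordinate sum by one, it acts freely and properly discontinuously. The space $C_k$ comes from the interior of $P$, and $M_k$ from the interior together with the open facets. So $M_k$ is a manifold with the stated boundary.

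Move each $x\in P$ in a straight line to the arithmetic progression of step $1/k$ with the same sum. This homotopy commutes with $T$, and at positive times it lies in the interior of $P$. It therefore deformation retracts both $M_k$ and $C_k$ onto the circle of regular $k$--gons, which $s$ maps homeomorphically to $S^1$.

Finally, recording the position of the double point and then rotating it to $0$ identifies $\partial M_k$ with the product of $S^1$ and the open cell $Y_{k-1}\setminus Y_{k-2}$. The orbits are the circles $S^1\times\{\text{point}\}$.
\end{proof}

\subsection{Gluing the strata}

\begin{proof}[Proof of Theorem~\ref{knot}]
Forgetting multiplicities is a closed surjection $\pi\colon\Sym^kS^1\to X_k$. The preimage of $W=X_k\setminus X_{k-2}=C_k\cup C_{k-1}$ is $M_k$, and $\pi$ is one-to-one over $C_k$. Hence $W$ is obtained by attaching $M_k$ to $C_{k-1}$ along $\pi|_{\partial M_k}$ (compare~\cite[section 2]{KS}). As $\partial M_k$ has a collar, $W$ is homeomorphic to the double mapping cylinder of
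\[
M_k\hookleftarrow\partial M_k\xrightarrow{\ \pi\ }C_{k-1}.
\]
Precompose both maps with $\gamma$, and follow them by the sum maps of $M_k$ and $C_{k-1}$. All three are homotopy equivalences by Lemma~\ref{morton}, so the homotopy type of the double mapping cylinder is unchanged \cite[Proposition 4G.1]{Hatcher}. Up to rotations, the two maps have now become $t\mapsto kt$ and $t\mapsto(k-1)t$ on $S^1$. The complement of the $(k-1,k)$--torus knot deformation retracts to the double mapping cylinder of these maps \cite[Example 1.24]{Hatcher}.
\end{proof}

\section{Degrees of induced maps}

The rotation map replaces the signed count of preimages in~\cite{T1} by a recursion.

\begin{proof}[Proof of Theorem~\ref{degree}]
After a homotopy we may take $f(x)=dx$. The induced map $F$ on subsets then preserves every $X_k$ and $Y_k$, commutes with $u$, and satisfies $F\circ\rho=\rho\circ(f\times F)$. Let $d_k$ be its degree on $X_k$, so that $d_1=d$. By Corollary~\ref{cor}, both $d_{2n-1}$ and $d_{2n}$ equal the degree of $F$ on $Y_{2n}$.

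Now let $k\geq3$ be odd, and consider
\begin{align*}
H^k(X_k)\cong H^k(X_k,X_{k-1})
&\xrightarrow{\ \rho^*\ }H^k(S^1\times Y_k,\,S^1\times Y_{k-1})\\
&\ \cong\ H^1(S^1)\otimes H^{k-1}(Y_k,Y_{k-1})
\ \cong\ H^1(S^1)\otimes H^{k-2}(Y_{k-1}).
\end{align*}
The first isomorphism holds because $X_{k-1}\simeq S^{k-2}$, the second by the K\"unneth formula, and the third because $Y_k$ is contractible. By Lemma~\ref{top} the composite is an injection $\Z\to\Z$, and by naturality it intertwines $F^*$ with $f^*\otimes F^*$. Hence $d_k=d\cdot d_{k-1}$, and induction gives $d_{2n-1}=d_{2n}=d^n$.
\end{proof}

\end{document}
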